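\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sett}[thm]{Setting}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\LND}{LND}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lc}{lc}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
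\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\tv}{\mathsf{t}}

\begin{document}
\title[Infinitesimal neighborhoods in flexible varieties]{Extending automorphisms of infinitesimal neighborhoods in flexible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a smooth affine subvariety of codimension at least 3 in a flexible variety $X$. Under a condition on first integrals, which is also necessary, we determine the automorphisms of the infinitesimal neighborhoods of $Z$ that are induced by compositions of $\G_a$-actions fixing $Z$. In codimension 2 the result fails, which answers a question of Kaliman and Udumyan. A version of it survives for the full special automorphism groups of affine spaces and of a class of threefolds.
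\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

We work over an algebraically closed field $\bk$ of characteristic 0. Let $Z$ be a smooth closed subvariety of a variety $X$ with ideal sheaf $\cI$, and let $Z_k$ be the subscheme defined by $\cI^k$. This paper is about the following question:

\smallskip
\noindent{\em which automorphisms of $Z_k$ that are the identity on $Z$ come from automorphisms of $X$?}
\smallskip

This is the nonreduced part of the problem of extending isomorphisms between subschemes. For the reduced part see \cite{Ka91}, \cite{Sr} (affine spaces), \cite{FS} (algebraic groups) and \cite{Ka20} (flexible varieties). We assume that $X$ is $G$-flexible. That is, $X$ is normal and quasi-affine, and a group $G$ generated by a saturated set $\cN$ of locally nilpotent vector fields acts transitively on $X_\reg$. An automorphism $\theta$ of $Z_k$ as above has a {\em linear part} $\lambda$, which is an automorphism of the normal bundle $N$ of $Z$.

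Finite sets $Z$ were treated in \cite[Theorem 4.14]{AFKKZ}. In positive dimension the strongest result known to us is due to Kaliman and Udumyan \cite[Theorems 6.6 and 7.1]{KU}. They assume that $n=\dim X\geq 4$ and that $Z$ is a curve with trivial normal bundle. Unless $Z$ is once-punctured, they also require $X$ to be affine and ``parametrically suitable'', and they impose a condition on the degenerate fibers of a quotient morphism \cite[Convention 3.2]{KU}. They prove that every $\lambda$ in the elementary group $\EE_{n-1}(\bk[Z])$ is induced by $G$. They extend automorphisms $\theta$ with Jacobian 1 when moreover $\EE_{n-1}(\bk[Z])=\SL_{n-1}(\bk[Z])$, and they ask whether $n\geq 4$ can be replaced by $n\geq 3$.

We allow $Z$ to have any dimension and any normal bundle, and we replace the other assumptions by a necessary and sufficient one. Call $\lambda$ {\em null-homotopic} if a polynomial path of automorphisms of $N$ joins it to the identity. If $N$ is trivial of rank $r\geq 3$, this means that $\lambda\in\EE_r(\bk[Z])$. ``Jacobian 1'' has its usual meaning when $X_\reg$ has a volume form, and is explained in Definition \ref{d.jac} in general. For a closed subscheme $W$ let $G(Z,W)$ be generated by the flows of those fields in $\cN$ that vanish on $Z$ and on $W$. Our main result is the following (Theorem \ref{t.main}).

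\begin{thm}\label{i.1}
Let $X$ be $G$-flexible. Let $Z\subset X_\reg$ be a smooth irreducible affine variety, closed and of codimension at least $3$ in $X$. Let $W$ be a closed subscheme of codimension at least $2$ disjoint from $Z$. The following are equivalent.

{\rm (a)} The restrictions to $Z$ of the first integrals of nonzero fields in $\cN$ generate $\bk[Z]$.

{\rm (b)} For every $k\geq 2$, an automorphism of $Z_k$ which is the identity on $Z$ is induced by $G(Z,W)$ if and only if it has Jacobian $1$ and a null-homotopic linear part.

{\rm (c)} Every null-homotopic automorphism of $N$ is induced by an element of $G$ fixing $Z$ pointwise.
\end{thm}

Condition (a) follows from the hypotheses of \cite[Theorem 6.6]{KU}. When $\cN$ consists of all locally nilpotent fields, it holds for every $Z$ in $\A^n$ or in an affine variety with a nontrivial $\SL_2$-action (Proposition \ref{p.D}). Often no further $\theta$ is induced even by the whole of $G$ (Corollary \ref{c.K}).

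\begin{thm}\label{i.2}
Let {\rm (a)} hold, let $TX_\reg$ be stably trivial, and let $N$ be trivial of rank $r\geq\max(3,\dim Z+2)$. Then $\theta$ is induced by $G$ if and only if it has Jacobian $1$ and $\lambda\in\EE_r(\bk[Z])$.
\end{thm}

The bound 3 in Theorem \ref{i.1} cannot be lowered, and the question of Kaliman and Udumyan has a negative answer (Theorem \ref{t.ce}).

\begin{thm}\label{i.3}
There is a saturated set on $\A^3$ generating a transitive group $G$ such that no element of $G$ fixes the parabola $\{(t,t^2,0)\}$ pointwise and acts on its normal bundle by $-\id\in\EE_2(\bk[t])$.
\end{thm}

For the group $\SAut(X)$ generated by all $\G_a$-actions the answer is often positive (Theorem \ref{t.two}, which also covers codimension 2 in $\A^n$).

\begin{thm}\label{i.4}
Let $X$ be a flexible affine threefold with a principal open subset of the form $Y\times\A^2$, for instance $\A^3$, $\SL_2$ or ${\rm PSL}_2$. Let $G=\SAut(X)$ and let $Z\subset X_\reg$ be a smooth closed irreducible curve satisfying {\rm (a)}. Then $\theta$ is induced by $G(Z,\emptyset)$ if and only if it has Jacobian $1$ and $\lambda$ is a product of unipotent automorphisms. For $Z\simeq\A^1$ every $\theta$ with Jacobian $1$ is induced.
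\end{thm}

Let us outline the proof of Theorem \ref{i.1}. As in \cite{AFKKZ} and \cite{KU}, the building blocks are the maps $\exp(F\delta)$, where $F\in\Ker\delta$ vanishes on $Z$. They act on $N$ by transvections, whose coefficients can be multiplied by elements of $(\Ker\delta)|_Z$. In \cite{KU} properness of the quotient morphism on $Z$ ensures that this ring contains an ideal of $\bk[Z]$. We use only finiteness near one point. Commutators then multiply the rings $(\Ker\delta)|_Z$ of different fields together, in the spirit of the compatible pairs of \cite{KaKu}, until all of $\bk[Z]$ is reached. The patching method of Quillen and Suslin \cite{Qu}, \cite{Su} and a theorem of Vorst \cite{Vo} give all null-homotopic $\lambda$. (Null-homotopy plays a similar role in parametric holomorphic jet interpolation \cite{RU}.) Higher order terms are handled by induction, using the same irreducible representation as in \cite{AFKKZ} and \cite{KU}.

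Section 1 collects facts about flexible varieties and Section 2 fixes notation. In Section 3 we put locally nilpotent fields in general position. Sections 4 and 5 treat the first order and the higher order terms, and Section 6 proves Theorem \ref{i.1}. Theorems \ref{i.3} and \ref{i.4} are proved in Sections 7 and 8. Section 9 contains criteria for (a) and Theorem \ref{i.2}.

\section{Preliminaries}

\begin{defi}
Let $X$ be a normal quasi-affine variety of dimension $n\geq 2$. We write $\LND(X)$ for the set of {\em locally nilpotent} vector fields, that is, generators of $\G_a$-actions on $X$. The elements of $\Ker\delta\subset\bk[X]$ are the {\em first integrals} of $\delta$. Let $\cN\subset\LND(X)$ and let $G$ be generated by the flows of its elements. The set $\cN$ is {\em saturated} if for $\delta\in\cN$, $f\in\Ker\delta$ and $\alpha\in G$ it contains $f\delta$ and $\delta_\alpha:=\alpha_*\delta$. In that case $X$ is {\em $G$-flexible} if the values of the fields in $\cN$ span $T_xX$ for all $x\in X_\reg$. We assume this from now on.
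\end{defi}

\begin{thm}[{\cite{AFKKZ}; \cite[Theorem 1.11, Proposition 1.13]{FKZ}}]\label{t.trans}
The group $G$ is $m$-transitive on $X_\reg$ for every $m$. For a finite set of points $x\in X_\reg$, some element of $G$ fixes them and has prescribed differentials in $\SL(T_xX)$.
\end{thm}

\begin{defi}
A sequence $\eta_1,\ldots,\eta_m$ in $\cN$ defines a {\em family} $\cA=\A^m$. We identify its points with the automorphisms $\exp(t_1\eta_1)\cdots\exp(t_m\eta_m)$, so every family contains $\id$. An {\em extension} of $\cA$ is obtained by adding terms at the ends of the sequence. A property holds {\em for a general $\alpha\in G$} if there is a family such that the property holds on a dense open subset of each of its extensions. By concatenation, finitely many such properties can be imposed at once.
\end{defi}

\begin{thm}[{\cite[Proposition 1.5, Theorem 1.15]{AFKKZ}}]\label{t.kl}
Let $G$ act transitively on a variety $O$, with the flows of fields in $\cN$ acting algebraically.

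{\rm (i)} There is a family $\cA$ with $\cA.x=O$ for all $x\in O$.

{\rm (ii)} If $Y_1,Y_2\subset O$ are locally closed, then a general $\alpha\in G$ satisfies
$\dim (Y_1\cap\alpha(Y_2))\leq\dim Y_1+\dim Y_2-\dim O$. The intersection is empty if the right side is negative.
\end{thm}

In \cite{AFKKZ} part (ii) is stated for one family. It passes to extensions, since the set of suitable $\alpha$ is constructible and is dense for each value of the added parameters.

\begin{rem}\label{r.span}
A polynomial map from $\cA$ to a finite-dimensional vector space has the same linear span of values on every dense subset of $\cA$. This applies to $\alpha\mapsto f\circ\alpha^{-1}$ for $f\in\bk[X]$. Also, a $G$-invariant subspace of $\bk[X]$ is stable under each $\delta\in\cN$, since $\delta(f)$ is a coefficient of the polynomial $f\circ\exp(t\delta)$.
\end{rem}

Since $X_\reg$ need not have a volume form, we keep track of the action on its canonical bundle $K$. The Lie derivative $L_\delta$ is a first order differential operator on $K$ with symbol $\delta$. For a first order operator $P$ let $\dd F(P)$ be the derivative of a function $F$ along the symbol of $P$. For $F\in\Ker\delta$ we have $L_{F\delta}=FL_\delta$, and hence
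\begin{equation}\label{e.br}
[L_{F\delta},P]=F[L_\delta,P]-\dd F(P)L_\delta .
\end{equation}
Let $\cT$ be the $\cO_{X_\reg}$-module generated by all $L_\delta$, $\delta\in\cN$, and let $\mathbf 1$ be the identity operator of $K$.

\begin{lem}\label{l.T}
{\rm (i)} $\cT$ is a vector bundle mapping onto $TX_\reg$. Either the kernel of this map is generated by $\mathbf 1$, or the kernel is zero and there is a unique flat connection $\nabla$ on $K$ with $\nabla_\delta=L_\delta$ for all $\delta\in\cN$.

{\rm (ii)} For $0\neq\delta\in\cN$ the operators $L_{\delta_\alpha}$, $\alpha\in G$, generate $\cT$.
\end{lem}

\begin{proof}
The first order operators form a bundle which is an extension of $TX_\reg$ by the line spanned by $\mathbf 1$. A $G$-invariant coherent subsheaf of it is a subbundle, by transitivity, and is stable under every $[L_\eta,\,\cdot\,]$, $\eta\in\cN$. If $\cT\to TX_\reg$ is injective, its inverse is a connection. This connection is flat because $\cT$ is closed under brackets. This proves (i).

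The operators in (ii) generate an invariant subbundle $\cT'$, which maps onto $TX_\reg$ by Theorem \ref{t.trans}. Let $\eta\in\cN$ and let $F\in\Ker\eta$ be nonconstant. Choose a local section $P$ of $\cT'$ with $\dd F(P)\neq0$. By \eqref{e.br}, $L_\eta$ lies in $\cT'$ generically, and therefore everywhere.
\end{proof}

\section{Notations and Convention}

\begin{sett}\label{s.set}
Except in Section 7 we use the following notation.

- $X$, $n$, $\cN$, $G$ and $\cT$ are as in Section 1, and $X_c=\{c\neq0\}$.

- $Z\subset X_\reg$ is a smooth irreducible affine variety, closed and of codimension $r\geq2$ in $X$. Its ideal sheaf is $\cI$, and $A=\bk[Z]$.

- $W$ is a closed subscheme of $X$ of codimension at least 2, possibly empty, disjoint from $Z$.

- $N$ and $T$ are the $A$-modules of sections of the normal bundle and of $\cT|_Z$. The dual of $N$ is $N^*$, and $T_0$ is the kernel of $T\to N$. Elements of $N^*$ are also regarded as linear forms on $T$. The fiber of a module $M$ at $z\in Z$ is $M(z)$.

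- For $0\neq\delta\in\cN$ we put $w_\delta=L_\delta|_Z\in T$ and $B_\delta=(\Ker\delta)|_Z\subset A$. The ideal $J_\delta\subset\Ker\delta$ consists of the functions vanishing on $Z$ and on the scheme $W$.

- $H\subset G(Z,W)$ is generated by all $\exp(F\delta)$ with $F\in J_\delta$.

- $D\subset\bk[X]$ is the algebra generated by all $\Ker\delta$, $0\neq\delta\in\cN$, and $D_Z$ is its image in $A$. For $\cN=\LND(X)$, $D$ is the Derksen invariant of $X$.

- $\Aut_k$ is the group of automorphisms of the $\bk$-scheme $Z_k$ that are the identity on $Z$.
\end{sett}

\begin{defi}\label{d.jac}
(1) Let $\SL^0(N)$ be the group of {\em null-homotopic} automorphisms of $N$. These are the values $\lambda(1)$, where $\lambda(t)$ is an automorphism of the $A[t]$-module $N[t]$ with $\lambda(0)=\id$. They have determinant 1.

(2) Let $k\geq2$. We say that $\theta\in\Aut_k$ {\em has Jacobian $1$} if its linear part has determinant 1 and, when the connection $\nabla$ exists, $\theta^*\omega\equiv\omega$ modulo $\cI^{k-1}$ for the $\nabla$-horizontal formal volume forms $\omega$ at all points of $Z$.
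\end{defi}

\begin{rem}\label{r.nec}
A volume form $\omega$ on $X_\reg$ is preserved by every $\G_a$-action. So if there is one, then $\nabla$ exists, $\nabla\omega=0$, and (2) is the usual notion.

In all cases an element of $G(Z,W)$ has Jacobian 1 and a null-homotopic linear part. Indeed, the flow of a field $\eta\in\cN$ vanishing on $Z$ gives a polynomial path of linear parts, and $L_\eta\omega=\nabla_\eta\omega=0$ for horizontal $\omega$. Thus the Jacobian has to be measured against $\nabla$ whenever $\nabla$ exists. In \cite[Definition 6.4]{KU} it is computed in coordinates along the curve.
\end{rem}

The following is condition (a) of Theorem \ref{i.1}. We say explicitly when it is assumed.

\begin{conv}\label{c.D}
$D_Z=A$.
\end{conv}

\section{Finiteness near a point}

The existence of the fields constructed in this section is close to \cite[Theorem 6.1]{Ka20}, and the use of fields $f^l\eta$ with large $l$ to control behavior at infinity goes back to \cite{FKZ}. We need to keep track of the kernels as well, so we give a direct proof.

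\begin{nota}
Fix $0\neq\delta\in\cN$. For a family $\cA$ and $0\neq y\in\bk[X]$, view $y(\exp(\tau\delta_\alpha)x)$ as a polynomial in $\tau$ over the domain $\bk[\cA\times X]$. Let $\deg_\cA y$ be its degree and $\lc_\cA(y)$ its leading coefficient. A point $x$ is {\em $y$-regular for $\cA$} if $\lc_\cA(y)$ is not identically zero on $\cA\times\{x\}$. Such points form a dense open set. For a single field $\eta$, let $\lc_\eta(y)\in\Ker\eta$ be the leading coefficient of $y\circ\exp(\tau\eta)$.

Call $\cA$ {\em large} if $\deg_\cA f>0$ for all nonconstant $f$. This holds once the vectors $\delta_\alpha(x)$, $\alpha\in\cA$, span $T_xX$ at one smooth point. So by Theorem \ref{t.trans} every family has a large extension. Extensions of large families are large.
\end{nota}

\begin{lem}\label{l.monic}
Let $x_0\in X_\reg$ and $0\neq y\in\bk[X]$. Every family has an extension for which $x_0$ is $y$-regular.
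\end{lem}

\begin{proof}
Let $\cA$ be large, let $\eta\in\cN$, and let $f\in\Ker\eta$ be nonconstant. Put $y^*=f\lc_\eta(y)$. We claim that $\cA$ has an extension $\cA'$ with the following property: if some point of the $\eta$-orbit of $x$ is $y^*$-regular for $\cA$, then $x$ is $y$-regular for $\cA'$.

Let $\cA'$ consist of the maps $h\alpha$, where $\alpha\in\cA$ and $h=\exp(s_1\eta)\exp(s_2f^l\eta)$. Then
\[
y(\exp(\tau\delta_{h\alpha})x)=(y\circ h)(\exp(\tau\delta_\alpha)h^{-1}x),\qquad
y\circ h=\sum_{i=0}^e(s_1+s_2f^l)^i\,\frac{\eta^i(y)}{i!},
\]
where $\eta^e(y)/e!=\lc_\eta(y)$. Since $\deg_\cA f>0$, for large $l$ the summand with $i=e$ has greater degree in $\tau$ than the others. Hence
\[
\lc_{\cA'}(y)(h\alpha,x)=s_2^e\,\bigl(\lc_\cA(f)^{le}\,\lc_\cA(\lc_\eta(y))\bigr)(\alpha,h^{-1}x).
\]
For $s_2=1$ and varying $s_1$, the point $h^{-1}x$ runs over the $\eta$-orbit of $x$. As $\lc_\cA$ is multiplicative, the claim follows.

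By Theorem \ref{t.kl}(i) there are $\eta_1,\ldots,\eta_m\in\cN$ such that every point of $X_\reg$ is the end of a chain $x_0,x_1,\ldots,x_m$ with $x_i$ in the $\eta_i$-orbit of $x_{i-1}$. Put $y_0=y$ and $y_i=f_i\lc_{\eta_i}(y_{i-1})$, with $f_i\in\Ker\eta_i$ nonconstant. Take a large extension of the given family, and choose the chain so that $x_m$ is $y_m$-regular for it. Now apply the claim for $i=m,\ldots,1$ in turn.
\end{proof}

\begin{defi}
A nonzero field $\delta\in\cN$ is {\em adapted} to $z\in Z$ if there is $c\in\Ker\delta$ with $c(z)\neq0$ such that

- $X_c\simeq Q\times\A^1_s$, where $Q$ is smooth affine and $\delta=\p/\p s$;

- $W\cap X_c=\emptyset$, and the projection $Z\cap X_c\to Q$ is a closed embedding.

\noindent We write $\cN_z$ for the set of these fields.
\end{defi}

\begin{prop}\label{p.ad}
Let $z\in Z$, let $0\neq\delta\in\cN$, and let $O\subset T_zX$ be dense and open. There is a family $\cA$ such that $\delta_\alpha\in\cN_z$ and $\delta_\alpha(z)\in O$ for all $\alpha$ in a dense open subset of $\cA$.
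\end{prop}

\begin{proof}
We may assume that $O\cap T_zZ=\emptyset$. Choose $u\in\bk[X]$ with $h:=\delta(u)\neq0$ and $\delta(h)=0$. The function $s=u/h$ gives an isomorphism $X_h\simeq Q\times\A^1$ with $\bk[Q]=(\Ker\delta)_h$. Replacing $h$ by a multiple, we make $Q$ smooth and affine. A general $\alpha\in G$ has the following properties:

(1) $z\in\alpha(X_h)$;

(2) $\delta_\alpha(z)\in O$;

(3) the $\delta_\alpha$-orbit of $z$ meets $Z\cup W$ only at $z$.

\noindent All three follow from Theorems \ref{t.trans} and \ref{t.kl}(ii). For (1) use the action on $X_\reg$. For (2) use the $2n$-dimensional variety of nonzero tangent vectors, in which the values of $\delta$ on $X_h$ form a subvariety of dimension $n$, while $\dim(T_zX\setminus O)<n$. For (3) use the $2n$-dimensional variety of pairs of distinct points. The pairs in one fiber of $X_h\to Q$ form a subvariety of dimension $n+1$, and the pairs $(z,x)$ with $x\in Z\cup W$ form one of dimension at most $n-2$.

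Let $y\neq0$ vanish on $Z\cup W$. By Lemma \ref{l.monic} there is a family on a dense open subset of which (1)--(3) hold and $\lc_{\delta_\alpha}(y)(z)\neq0$. Fix such an $\alpha$ and transport $\delta$, $h$, $Q$ by it. After inverting $\lc_\delta(y)$, the function $y$ is a unit times a monic polynomial in $s$. So $Z\cup W$ is finite over a neighborhood of the image $q\in Q$ of $z$. By (2) and (3) the fiber of $W$ over $q$ is empty and that of $Z$ is the reduced point $z$. By Nakayama's lemma, over a smaller principal neighborhood of $q$ the scheme $W$ is empty and $Z\to Q$ is a closed embedding.
\end{proof}

\begin{cor}\label{c.ad}
Let $z\in Z$.

{\rm (i)} For $\delta$ running over $\cN_z$, the vectors $\delta(z)$ are dense in $T_zX$ and the vectors $w_\delta(z)$ span $T(z)$.

{\rm (ii)} The algebras $B_\delta$, $\delta\in\cN_z$, generate $D_Z$.

{\rm (iii)} If $\delta\in\cN_z$, then $(B_\delta)_c=A_c$ for some $c\in B_\delta$ with $c(z)\neq0$.

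{\rm (iv)} If $\delta\in\cN_z$, then $\delta(z)\notin T_zZ$, and every covector in $N^*(z)$ that vanishes on $\delta(z)$ equals $\dd F(z)$ for some $F\in J_\delta$.
\end{cor}

\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{p.ad} and Remark \ref{r.span}, because $\cA$ contains $\id$. Part (iii) holds because $\bk[Q]=(\Ker\delta)_c$ maps onto $A_c$. A covector as in (iv) is the pullback of a conormal vector to the smooth closed image of $Z\cap X_c$ in $Q$. Represent that vector by a function on $Q$ vanishing on the image, and multiply this function by a high power of $c/c(z)$.
\end{proof}

\section{Automorphisms of normal bundles}

\begin{nota}
Let $\Gamma$ and $\Lambda$ be the images of $H$ in $\Aut_A(T)$ and $\Aut_A(N)$. For $w\in T$ and $\psi\in N^*$ with $\psi(w)=0$ put $\tv(w,\psi)=\id+w\otimes\psi$. By \eqref{e.br} (cf. \cite[Lemma 4.1]{AFKKZ}),
\begin{equation}\label{e.tv}
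\exp(F\delta)\ \text{ acts on $T$ by }\ \tv(w_\delta,\dd F),\qquad F\in J_\delta .
\end{equation}
In particular $\Gamma$ is trivial on $T_0$, and $\tv(w_\delta,b\,\dd F)\in\Gamma$ for all $b\in B_\delta$.

Let $\cO_z$ be the local ring of $Z$ at $z$. Let $w\in T\otimes\cO_z$ and $\psi\in N^*\otimes\cO_z$ satisfy $\psi(w)=0$. The pair $(w,\psi)$ is {\em realized at $z$} if there is $c\in A$ with $c(z)\neq0$ such that $\tv(w,a\psi)\in\Gamma$ for all $a\in cA$. If $(w,\psi)$ and $(w',\psi)$ are realized, then so is $(w-w',\psi)$.
\end{nota}

\begin{lem}\label{l.fib}
{\rm (i)} For each $z\in Z$ the group $\Lambda$ maps onto $\SL(N(z))$.

{\rm (ii)} Suppose that for each $z$ the space $T_0(z)$ is spanned by vectors $\xi(z)$, where $\xi\in T_0\otimes\cO_z$ and some pair $(\xi,\psi)$ with $\psi(z)\neq0$ is realized at $z$. Then $\Gamma\supset\id+\Hom(N,T_0)$.
\end{lem}

\begin{proof}
By Corollary \ref{c.ad}(i), $N(z)$ has a basis of values of adapted fields. By Corollary \ref{c.ad}(iv) and \eqref{e.tv}, the image of $\Lambda$ contains all elementary matrices in this basis. This gives (i).

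Let $M$ be the largest $A$-submodule of $\Hom(N,T_0)$ with $\id+M\subset\Gamma$. Conjugation by $\Gamma$ shows that $M\Lambda\subset M$. By (i), the image of $M$ in the fiber at $z$ is therefore $\Hom(N(z),E)$ for a subspace $E\subset T_0(z)$. The assumption gives $E=T_0(z)$. Hence $M=\Hom(N,T_0)$ by Nakayama's lemma.
\end{proof}

The next fact takes the place of properness.

\begin{prop}\label{p.real}
Let $r\geq3$ and let Convention \ref{c.D} hold. If $\delta\in\cN_z$, then every pair $(w_\delta,\psi)$ with $\psi(w_\delta)=0$ is realized at $z$.
\end{prop}

\begin{proof}
Consider subalgebras $S\subset A$ that contain $B_\eta$ for some $\eta\in\cN_z$. By Corollary \ref{c.ad}(iii), the localization of such an $S$ at $z$ is $\cO_z$. Let $w\in T$ have a nonzero image $\bar w\in N(z)$, and let $w^\perp\subset N^*$ be its annihilator. Let $M_S(w)$ be the largest $S$-submodule of the additive group $\{\psi\in w^\perp:\tv(w,\psi)\in\Gamma\}$. Call $w$ {\em $S$-good} if the values of $M_S(w)$ at $z$ fill $\bar w^\perp$. By Nakayama's lemma this means that each $\psi\in w^\perp$ has a multiple $s\psi\in M_S(w)$ with $s\in S$ and $s(z)\neq0$. By Corollary \ref{c.ad}(iv), $w_\eta$ is $B_\eta$-good for $\eta\in\cN_z$.

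We claim that if $w_1$ is $S_1$-good and some vector is $S_2$-good, then $w_1$ is $S_1S_2$-good. The $S_2$-good vectors are permuted by $\Gamma$. So by Lemma \ref{l.fib}(i) there is one, say $w_2$, whose image $\bar w_2$ is any prescribed vector independent of $\bar w_1$. Each covector in $\bar w_1^\perp\cap\bar w_2^\perp$ is the value of an element of $w_1^\perp\cap w_2^\perp$, and hence of some $\psi\in M_{S_2}(w_2)$ with $\psi(w_1)=0$. Choose $\varphi\in M_{S_1}(w_1)$ with $\varphi(w_2)(z)=1$. For $s_1\in S_1$ and $s_2\in S_2$ we have the commutator identity
\[
[\tv(w_1,s_1\varphi),\tv(w_2,s_2\psi)]=\tv(w_1,s_1s_2\,\varphi(w_2)\psi).
\]
Thus $\varphi(w_2)\psi\in M_{S_1S_2}(w_1)$, and the values of this module contain $\bar w_1^\perp\cap\bar w_2^\perp$. Since $r\geq3$, these subspaces span $\bar w_1^\perp$ as $\bar w_2$ varies. This proves the claim.

By Corollary \ref{c.ad}(ii), finitely many $B_\eta$ with $\eta\in\cN_z$ generate $A$. Applying the claim to each of them shows that $w_\delta$ is $A$-good.
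\end{proof}

We use the following theorem of Vorst. It shows in particular that $\SL^0(A^r)=\EE_r(A)$ for $r\geq3$.

\begin{thm}[{\cite[Theorem 3.3]{Vo}}]\label{t.vo}
If $R$ is a regular ring essentially of finite type over a field and $r\geq3$, then $\GL_r(R[u])=\EE_r(R[u])\GL_r(R)$.
\end{thm}

The next lemma is a form of Suslin's dilation argument \cite{Su}. We write $e_{ij}(f)$ for the elementary matrix with entry $f$ in position $(i,j)$.

\begin{lem}\label{l.dil}
Let $r\geq3$, $0\neq c\in A$ and $\mu\in\GL_r(A_c[t,u])$ with $\mu(t,0)=\id$. There is $l$ such that, for all $a\in A$ and $b\in c^lA$, the matrix $\mu(a,b)$ is a product of matrices $e_{ij}(f)$ with $f\in cA$.
\end{lem}

\begin{proof}
Put $P=A[t,u]$ and let $F_m$ be generated by the $e_{ij}(f)$ with $f\in c^mP$. Let $\gamma=e_{pq}(g)$ with $c^dg\in P$. If $(i,j)\neq(q,p)$ and $f\in c^{m+d}P$, then $\gamma e_{ij}(f)\gamma^{-1}\in F_m$ by the commutator relations. The case $(i,j)=(q,p)$ reduces to this one through
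\[
e_{qp}(c^{2(m+d)}f)=[e_{qh}(c^{m+d}f),e_{hp}(c^{m+d})],\qquad h\neq p,q.
\]
So $\gamma F_{2(m+d)}\gamma^{-1}\subset F_m$. It follows that each $\gamma\in\EE_r(P_c)$ conjugates some $F_m$ into $F_1$.

By Theorem \ref{t.vo} for $R=A_c[t]$ and the equality $\mu(t,0)=\id$, we have $\mu\in\EE_r(P_c)$. Split off from each elementary factor its value at $u=0$. This writes $\mu$ as a product of matrices $\gamma e_{ij}(uq)\gamma^{-1}$ with $\gamma\in\EE_r(A_c[t])$ and $q\in P_c$. Hence $\mu(t,c^lu)\in F_1$ for large $l$.
\end{proof}

\begin{prop}\label{p.lin}
Let $r\geq3$ and let Convention \ref{c.D} hold. Then $\Lambda=\SL^0(N)$ and $\Gamma\supset\id+\Hom(N,T_0)$.
\end{prop}

\begin{proof}
Fix $z\in Z$. Choose $\delta_1,\ldots,\delta_r\in\cN_z$ such that the $w_i=w_{\delta_i}$ give a basis of $N(z)$. By Proposition \ref{p.real} there is $c\in A$ with $c(z)\neq0$ such that the $w_i$ give a basis of $N_c$, with dual basis $\psi_j$, and $\tv(w_i,f\psi_j)\in\Gamma$ for $i\neq j$ and $f\in cA$. Let $\GL_r(A_c)$ act on $T_c=(T_0)_c\oplus\bigoplus A_cw_i$ through the second summand. Then the matrices $\mu(a,b)$ of Lemma \ref{l.dil} belong to $\Gamma$.

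Let $\lambda(t)$ be a path as in Definition \ref{d.jac}(1), and take $\mu=\lambda(t+u)\lambda(t)^{-1}$. We get $\lambda(a+b)\lambda(a)^{-1}\in\Lambda$ for $a\in A$ and $b\in c^lA$. As $z$ varies, the ideals $c^lA$ generate $A$. Write $1=b_1+\cdots+b_m$ with each $b_i$ in one of them. Induction on $i$ gives $\lambda(b_1+\cdots+b_i)\in\Lambda$, so $\lambda(1)\in\Lambda$. The inclusion $\Lambda\subset\SL^0(N)$ is in Remark \ref{r.nec}.

Now let $\delta\in\cN_z$. Write $w_\delta=\xi+w'$ with $\xi\in(T_0)_c$ and $w'\in\bigoplus A_cw_i$. Choose $\psi$ with $\psi(w_\delta)=0$ and $\psi(z)\neq0$. The pair $(w_\delta,\psi)$ is realized by Proposition \ref{p.real}. The pair $(w',\psi)$ is realized by Lemma \ref{l.dil} with $\mu=\tv(w',u\psi)$. Hence $(\xi,\psi)$ is realized. By Corollary \ref{c.ad}(i) these vectors $\xi(z)$ span $T_0(z)$, and Lemma \ref{l.fib}(ii) applies.
\end{proof}

\section{Terms of higher order}

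In this section $r\geq2$ is arbitrary.

\begin{nota}
For $j\geq2$ put $V_j=\Sym^jN^*\otimes TX|_Z$, the module of derivations $\cO_X\to\cI^j/\cI^{j+1}$. The formula $\theta^*=\id+\xi$ identifies the kernel of $\Aut_{j+1}\to\Aut_j$ with $V_j$. For such $\theta$ and any local or formal volume form $\omega$,
\begin{equation}\label{e.div}
\theta^*\omega\equiv(1+\dv\xi)\,\omega\mod\cI^j,
\end{equation}
where $\dv:V_j\to\Sym^{j-1}N^*$ is the contraction. This map is $A$-linear and surjective, and we denote its kernel by $V_j^0$. Let $U_j\subset V_j$ be the additive group of elements induced by $H$. Conjugation shows that $U_j$ is invariant under the natural $A$-linear action of $H$ on $V_j$.
\end{nota}

\begin{lem}\label{l.high}
If Convention \ref{c.D} holds, then $U_j\supset V_j^0$ for all $j\geq2$.
\end{lem}

\begin{proof}
For a $\bk$-subalgebra $S\subset A$ let $U(S)$ be the largest $S$-submodule of $U_j\cap V_j^0$. It is $H$-invariant. Fix $z\in Z$. There is an exact sequence
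\[
0\to\Sym^jN^*(z)\otimes T_zZ\to V_j^0(z)\to\bar V\to0,
\]
where $\bar V$ is the space of divergence-free homogeneous vector fields of degree $j$ on $N(z)$. This is a nontrivial irreducible $\SL(N(z))$-module \cite[Proposition 15.25]{FH}, \cite[Theorem 6.20]{KU}. By Lemma \ref{l.fib}(i), the image of $U(S)$ in $\bar V$ is $0$ or $\bar V$.

Let $\delta\in\cN_z$ and $F\in J_\delta$ with $\dd F(z)\neq0$. The maps $\exp(tF^j\delta)$ show that $(\dd F)^j\otimes\delta\in U(\bk)$. So $U(\bk)$ maps onto $\bar V$.

Let $\nu$ be the infinitesimal action of $\delta\otimes\dd F$ on $V_j$. For $h\in\Ker\delta$ and $\xi\in U(S)$, the image of $\xi$ under $\exp(thF\delta)$ is a polynomial in $t$ with values in the vector space $U(S)$. Its linear coefficient $h\nu(\xi)$ therefore lies in $U(S)$. Thus $\nu(U(S))\subset U(SB_\delta)$. Moreover $\nu$ acts nontrivially on $\bar V$. So if $U(S)$ maps onto $\bar V$, then $U(SB_\delta)$ does too. By Corollary \ref{c.ad}(ii), $U(A)$ maps onto $\bar V$.

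The image $E$ of $U(A)$ in $V_j^0(z)$ is stable under all the operators $\nu$. By Corollary \ref{c.ad}(i),(iv) and continuity, it is stable under the infinitesimal action of $w\otimes\psi$ whenever $w\in T_zX\setminus T_zZ$, $\psi\in N^*(z)$ and $\psi(w)=0$. Taking differences, it is stable under $\zeta\otimes\psi$ for all $\zeta\in T_zZ$ and $\psi\in N^*(z)$. The last operator factors through $\bar V$, and it sends $\varphi^j\otimes v$, where $\varphi(v)=0$, to $\psi(v)\varphi^j\otimes\zeta$. These elements span $\Sym^jN^*(z)\otimes T_zZ$. Hence $E=V_j^0(z)$ for every $z$, and $U(A)=V_j^0$ by Nakayama's lemma.
\end{proof}

\begin{prop}\label{p.high}
Let Convention \ref{c.D} hold and let $\Gamma\supset\id+\Hom(N,T_0)$. Then every $\theta\in\Aut_k$ with Jacobian $1$ and linear part in $\Lambda$ is induced by $H$.
\end{prop}

\begin{proof}
An element of $\Aut_2$ is determined by its action on $TX|_Z$. The map $\Hom(N,T_0)\to\Hom(N,TZ)$ is onto. So after composing with an element of $H$ we may assume that $\theta$ is trivial on $Z_2$. We now remove its terms $\xi\in V_j$ for $j=2,\ldots,k-1$ in turn. If $\nabla$ exists, the Jacobian remains 1 by Remark \ref{r.nec}. Then $\xi\in V_j^0$ by \eqref{e.div}, and Lemma \ref{l.high} applies.

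Suppose that $\nabla$ does not exist, so that $\mathbf 1\in T_0$. We show that $U_j=V_j$. By Lemma \ref{l.high} it suffices to prove that $\dv(U_j)=\Sym^{j-1}N^*$.

Given $\psi\in N^*$, let $g\in H$ act on $T$ by $\tv(\mathbf 1,\psi)$. Then $g$ is trivial on $Z_2$ and defines some $\xi\in U_2$. Write locally $g^*\omega=\rho\,\omega$. Along $Z$ we have $g_*P=P+\dd\rho(P)\mathbf 1$ for every first order operator $P$. By \eqref{e.div} this gives $\dv\xi=\psi$, which settles $j=2$.

For $j\geq3$ take $\eta\in V_{j-1}^0\subset U_{j-1}$. The commutator of automorphisms representing $\xi$ and $\eta$ is trivial on $Z_j$ and represents $\pm[\xi,\eta]\in U_j$. Its divergence is, up to sign,
\[
\xi(\dv\eta)-\eta(\dv\xi)=-\eta(\psi).
\]
Sums of the elements $\eta(\psi)$ form an $A$-submodule of $\Sym^{j-1}N^*$. Its image in each fiber contains all powers $\varphi^{j-1}$, as one sees by taking $\eta$ with value $\varphi^{j-1}\otimes v$, where $\varphi(v)=0$ and $\psi(v)=1$. So it is the whole module.
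\end{proof}

\section{Main Theorem}

\begin{thm}\label{t.main}
In Setting \ref{s.set} let $r\geq3$. The following are equivalent.

{\rm (a)} Convention \ref{c.D} holds.

{\rm (b)} For every $k\geq2$, the image of $G(Z,W)$ in $\Aut_k$ consists of all elements with Jacobian $1$ and linear part in $\SL^0(N)$.

{\rm (c)} Every element of $\SL^0(N)$ is induced by an element of $G$ fixing $Z$ pointwise.
\end{thm}

\begin{proof}
Propositions \ref{p.lin} and \ref{p.high} together with Remark \ref{r.nec} show that (a) implies (b). Since $Z$ is affine, $TX|_Z\simeq TZ\oplus N$. So every automorphism of $N$ is the linear part of an element of $\Aut_2$, and (b) implies (c).

Assume (c). Let $M\subset N^*$ be the additive group of differentials of the functions in $D$ that vanish on $Z$. Since $D$ is $G$-invariant, $M$ is invariant under $\SL^0(N)$. In particular it is invariant under $\id+v\otimes\varphi$ for all $v\in N$ and $\varphi\in N^*$ with $\varphi(v)=0$. Thus $\psi(v)\varphi\in M$ for all $\psi\in M$. Sums of such elements form an $A$-submodule $M'\subset M$.

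By Corollary \ref{c.ad}(i),(iv), the values of $M$ span every fiber $N^*(z)$. Each covector at $z$ is the value of some $\varphi$ that annihilates a section $v$ with $v(z)\neq0$. Hence the values of $M'$ also span every fiber, and $M=N^*$.

By Remark \ref{r.span}, $D$ is stable under each $\delta\in\cN$. Therefore $D_Z$ contains $\{\psi(w_\delta):\psi\in N^*\}$, which is an ideal of $A$. By flexibility these ideals have no common zero. So $D_Z=A$.
\end{proof}

\begin{cor}
Let $Z^1,\ldots,Z^m$ be disjoint subvarieties as in Theorem \ref{t.main}, each satisfying {\rm (a)}. Any automorphisms of their $k$th infinitesimal neighborhoods as in {\rm (b)} are induced by a single element of $G$ which is the identity on $W$.
\end{cor}

\begin{proof}
Apply the theorem to each $Z^i$ after adding to $W$ the $k$th neighborhoods of the others, and compose the resulting automorphisms.
\end{proof}

\section{Codimension two}

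In this section $x,y,z$ are the coordinates of $\A^3$.

\begin{nota}
Put $\tilde y=x^2y-z$ and $\tilde z=x^2\tilde y-y$. Then $\varphi(x,y,z)=(x,\tilde y,\tilde z)$ is an involution. Let $U$ be the group of the maps
\begin{equation}\label{e.U}
(x,y,z)\mapsto(x+my+y^2P(y,z),\,y,\,z+m),\qquad m\in\bk,\ P\in\bk[y,z].
\end{equation}
Let $\hat G$ be generated by $U$ and $\varphi$. The fields $g_*(y^2P(y,z)\p_x)$ with $g\in\hat G$ form a saturated set $\cN$. It generates a subgroup $G\subset\hat G$. Let $C$ be the image of $\gamma_0=(t,t^2,0)$.
\end{nota}

\begin{thm}\label{t.ce}
The space $\A^3$ is $G$-flexible. No element of $\hat G$ fixes $C$ pointwise and acts by $-\id$ on its normal bundle. Hence both parts of \cite[Theorem 6.6]{KU} fail for $n=3$.
\end{thm}

The proof is a ping-pong argument with degrees of polynomial curves. The degree is extended to $\bk(t)$ in the usual way, with $\deg0=-\infty$.

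\begin{nota}\label{n.cur}
For a curve $\gamma=(x,y,z)\in\bk[t]^3$ put $p=\deg x$ and $q=\deg y$. Call $\gamma$ {\em ascending} if $p,q\geq1$ and $\deg z<2p+q$. In that case $\varphi\gamma$ has degrees $(p,2p+q,4p+q)$. Define sets of {\em roots} by
\[
\cR_0=\{\gamma_0\},\qquad\cR_{i+1}=\{\varphi\gamma:\gamma\in U\cR_i\text{ is ascending}\},
\]
and put $\cE=\bigcup_iU\cR_i$. Every root satisfies $1\leq p<q$ and $\deg z<2q$.

If $my+y^2P(y,z)=0$ on a curve with $q\geq1$, then $m=0$. So the first coordinates of two distinct curves in one $U$-orbit in $\cE$ differ by a nonzero multiple of $y$. Consequently every curve in the orbit other than its root satisfies
\begin{equation}\label{e.child}
p\geq q,\qquad\deg z<2q,
\end{equation}
and is ascending. The curve $\gamma_0$ is ascending too. It follows that $\cE$ is $\hat G$-invariant, and that for each $\gamma\in\cE$ either $\gamma$ or $\varphi\gamma$ is ascending.
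\end{nota}

\begin{nota}
A {\em state} is a pair $(\gamma,w)$, where $\gamma\in\cE$ and $w\in\bk[t]^3$ is a vector field along $\gamma$. The group $\hat G$ acts on states through differentials. For a polynomial $f$ on $\A^3$ let $f'$ be the derivative of $f\circ\gamma$, and let $\dot f=\dd f(w)$. Put $\{f,g\}=f'\dot g-g'\dot f$ and
\[
a=\{y,z\},\qquad b=\{y,x\},\qquad\tilde a=\{\tilde y,\tilde z\}.
\]
The involution $\varphi$ exchanges $(y,a)$ and $(\tilde y,\tilde a)$. The map \eqref{e.U} preserves $y$ and $a$, and replaces $b$ by $b+y^2P_z\,a$.

The Leibniz rule gives $\tilde a=2x\tilde y(x^2b-\{z,x\})+2xyb-a$. Also $y'\{z,x\}=z'b-x'a$. Therefore
\begin{equation}\label{e.rel}
y'\tilde a=Qb-Ma,
\end{equation}
where
\[
M=y'-2xx'\tilde y=x^2\tilde y'-\tilde z',\qquad Q=2x\bigl(\tilde y(x^2y'-z')+yy'\bigr).
\]
The form $Q=2x(\tilde y\tilde y'+yy'-2xx'y\tilde y)$ shows that $Q$ is the same for $\gamma$ and $\varphi\gamma$.

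A state is {\em inward} if $a\neq0$ and $\deg(\tilde a/\tilde y)\leq\deg(a/y)$. Its {\em slope} is $\sigma=b/a$.
\end{nota}

\begin{lem}\label{l.slope}
We have $Q\neq0$ for every $\gamma\in\cE$. The slope of an inward state has degree $-p-q$. If \eqref{e.child} holds, then moreover
\[
\deg\Bigl(\sigma-\frac{(1/x)'}{y'}\Bigr)<-3p .
\]
\end{lem}

\begin{proof}
If $\gamma$ is ascending, the degrees of $\tilde y$, $M$, $Q$ are
\[
2p+q,\qquad4p+q-1,\qquad5p+2q-1 .
\]
If $\varphi\gamma$ is ascending, the second formula for $M$ and the symmetry of $Q$ give the degrees
\[
q-2p,\qquad q-1,\qquad p+2q-1 .
\]
In both cases $\deg(M/Q)=-p-q$. For an inward state \eqref{e.rel} gives
\[
\deg(\sigma-M/Q)\leq\deg\tilde y-1-\deg Q=-3p-q .
\]
So $\deg\sigma=-p-q$. Finally,
\[
\frac MQ=\frac{(1/x)'}{y'}\cdot\frac{1-y'/(2xx'\tilde y)}{1-z'/(x^2y')+y/(x^2\tilde y)} .
\]
Under \eqref{e.child}, the terms $y'/(2xx'\tilde y)$ and $y/(x^2\tilde y)$ have degree $-4p$, and $z'/(x^2y')$ has degree less than $q-2p<0$. The first factor has degree $-p-q$. This gives the last estimate.
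\end{proof}

\begin{lem}\label{l.pp}
Let $u\in U$. If $(\gamma,w)$ and $u(\gamma,w)$ are both inward, then $u\gamma=\gamma$ and the differential of $u$ is the identity along $\gamma$.
\end{lem}

\begin{proof}
The two slopes have negative degree and differ by the polynomial $y^2P_z$. So $P_z=0$ along $\gamma$ and the slopes are equal. By Lemma \ref{l.slope} the first coordinates $x_0$ of $\gamma$ and $x_1$ of $u\gamma$ have the same degree $p$.

Suppose that $u\gamma\neq\gamma$. The root is the only curve of the orbit with $p<q$, so both curves satisfy \eqref{e.child}. By Lemma \ref{l.slope} the function $(1/x_1-1/x_0)'/y'$ has degree less than $-3p$. On the other hand, differentiation lowers the degree of a nonzero rational function of negative degree by exactly 1. So this function has degree $\deg(x_1-x_0)-2p-q\geq-2p$, a contradiction.

Thus $u\gamma=\gamma$, so $m=0$ and $P=0$ along $\gamma$. Differentiating the last equality and using $P_z=0$, we get $P_y=0$ along $\gamma$.
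\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ce}]
The group $U$ is transitive on each plane $y=c\neq0$, and it can move any point to one with $\tilde y=1$. So $\hat G$ is transitive on $\A^3$. As $\hat G$ preserves $\cN$, it is enough to check flexibility at $(0,1,0)$. At $(s,1,0)$ the $(y,z)$-component of $\varphi_*(y^2\p_x)$ is $2s^5(s^2,s^4+1)$. The element $x\mapsto x-sy^2$ of $U$ moves this point to $(0,1,0)$ and preserves that component. The two vectors obtained for $s=1,2$, together with $y^2\p_x$, span the tangent space.

Suppose that $g=u_l\varphi u_{l-1}\cdots\varphi u_0$, with $u_i\in U$, fixes $C$ pointwise and acts by $-\id$ on the normal bundle. Choose such a word with $l$ minimal, and apply its letters in turn to the state $(\gamma_0,\p_x)$. The final state is $(\gamma_0,-\p_x+h\gamma_0')$ for some $h\in\bk[t]$, so it has $a=0$. Since $U$ preserves $\p_x$, we have $l\geq1$.

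After $u_0$ we have $a=0$ and $b=y'$, so $\tilde a=Q\neq0$ by \eqref{e.rel}. Hence the state after the first $\varphi$ is inward. Suppose that $0<i<l$ and that the state before $u_i$ is inward. If the state after $u_i$ were inward, then by Lemma \ref{l.pp} we could delete $\varphi u_i\varphi$ from the word without changing the 1-jet of $g$ along $C$. This contradicts minimality. So after $u_i$ we have $a\neq0$ and $\deg(\tilde a/\tilde y)>\deg(a/y)$, and the state after the next $\varphi$ is inward again.

By induction the state before $u_l$ is inward. Then the final state has $a\neq0$, a contradiction.
\end{proof}

\section{Codimension two. II}

We return to Setting \ref{s.set}, with $X$ affine, $\cN=\LND(X)$, $r=2$ and $W=\emptyset$. By a {\em transvection} of $N$ we now mean a map $\id+\nu$, where $\nu\in\Hom(N/L,L)$ for a line subbundle $L\subset N$. Elementary matrices in any basis of $N$ are transvections. If $Z$ is a curve, so is every unipotent automorphism.

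\begin{thm}\label{t.two}
Suppose that one of the following holds:

{\rm (i)} $X=\A^n$;

{\rm (ii)} $n=3$, $X$ has a principal open subset isomorphic to $Y\times\A^2$, and Convention \ref{c.D} holds.

\noindent Then every $\theta\in\Aut_k$ with Jacobian $1$ whose linear part is a product of transvections is induced by $H$.
\end{thm}

This implies Theorem \ref{i.4}. The converse there holds by Remark \ref{r.nec} and because $\G_a$ acts on $N$ by unipotent maps. For $Z\simeq\A^1$ use $\SL_2(\bk[t])=\EE_2(\bk[t])$ and Proposition \ref{p.D}(2).

\begin{nota}
A {\em cylinder} is a principal open set $X_h\simeq Y\times\A^2_{x,y}$ with $Y$ smooth. Let $\pi:X_h\to Y$ be the projection and $R=\bk[X]\cap\bk[Y]$. Then $h\in R$ and $\bk[Y]=R_h$. If $0\neq c\in hR$ and $\eta$ is a locally nilpotent $R_c$-derivation of $R_c[x,y]$, then $c^l\eta\in\LND(X)$ for large $l$. In particular $L_{\p_x}$ and $L_{\p_y}$ are sections of $\cT$ over $X_h$.

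The cylinder is {\em good at $z$} if $z\in X_h$, the ring $A$ is finite over $R$, and the plane $\pi^{-1}(\pi(z))$ meets $Z$ transversally at all common points. Let $\Phi_\pi$ be the finite set of these points. Each $v\in N$ is then the image of a unique $\cO_z$-linear combination $v^\pi$ of $L_{\p_x}$ and $L_{\p_y}$.
\end{nota}

\begin{lem}\label{l.cyl}
Let a cylinder be good at $z$, and let $v\in N$ have no zeros in $\Phi_\pi$. Then every pair $(v^\pi,\psi)$ with $\psi(v)=0$ is realized at $z$.
\end{lem}

\begin{proof}
After a general linear change of $x,y$, the function $x$ separates the points of $\Phi_\pi$, and the $\p_x$-coefficient of $v$ is nonzero at these points. The map $Z\cap X_h\to Y$ is finite, and it is \'etale over $\pi(z)$. So for some $c\in hR$ with $c(z)\neq0$ we have $A_c=R_c[x]/(f)$, where $f$ is monic and $f'(x)$ is a unit of $A_c$. We may also assume that $v=v_1(\p_x+v_2\p_y)$ in $N_c$, with $v_1$ a unit.

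Since $f'(x)$ is a unit, there is $g\in R_c[x]$ with $g(x)=y-x$ and $g'(x)=v_2$ in $A_c$. The derivation $\eta=\p_x+g'(x)\p_y$ is locally nilpotent, and $L_\eta$ restricts to $v^\pi/v_1$. Its kernel contains $u=y-g(x)$, and $u=x$ on $Z\cap X_c$. Thus $f(u)$ vanishes there, and its differential $\psi_0$ generates the annihilator of $v$ in $N_c^*$.

Choose $l$ such that $c^l\eta\in\LND(X)$ and the functions $c^lu^if(u)$, $0\leq i<\deg f$, are regular on $X$. By \eqref{e.tv},
\[
\tv(v^\pi/v_1,a\psi_0)\in\Gamma\qquad\text{for all }\ a\in c^{2l}\textstyle\sum_{i<\deg f}Rx^i .
\]
This $R$-module localizes to $A_c$, and $A$ is finite over $R$. So the module contains $c^{l'}A$ for some $l'$.
\end{proof}

\begin{lem}\label{l.good}
Under the assumptions of Theorem \ref{t.two}, for every $z\in Z$ the vectors $v^\pi(z)$ span $T(z)$, where $v$ runs over $N$ and $\pi$ over the cylinders good at $z$.
\end{lem}

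\begin{proof}
In case (i) we have $\cT=TX$. A general linear projection $\A^n\to\A^{n-2}$ is good at $z$, by Noether normalization and Bertini's theorem for the hyperplanes through $z$. The kernels of these projections span $T_zX$.

In case (ii) fix a cylinder. We claim that its image under a general $\alpha\in G$ is good at $z$. By Theorems \ref{t.trans} and \ref{t.kl}(ii), the image contains $z$ and its plane through $z$ is transversal to $Z$ at $z$.

For the other intersection points consider the 9-dimensional variety of pairs $(x_0,\zeta)$, where $\zeta$ is a nonzero tangent vector at a point other than $x_0$. The group $G$ is transitive on it. The pairs with $x_0=z$ and $\zeta\in TZ$ form a subvariety of dimension 2. The pairs with $\zeta$ tangent to the plane through $x_0$ form one of dimension 7. After a general translation their intersection is finite. It is stable under scaling of $\zeta$, so it is empty.

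For finiteness we need, at each puncture of $Z$, a function in the translate of $R$ with a pole there. Fix a puncture, and let $E$ be the linear span of all $G$-translates of $R$. By Convention \ref{c.D} and Corollary \ref{c.ad}(ii), there are $\delta\in\cN_z$ and $F\in\Ker\delta$ such that $F|_Z$ has a pole at the puncture. By Theorem \ref{t.trans} there is $e\in E$ with $\delta(e)(z)\neq0$. Then $F^j\delta(e)$ lies in $E$ by Remark \ref{r.span}, and it has a pole for large $j$. So $e_0\circ g^{-1}$ has a pole for some $e_0\in R$ and $g\in G$. This is an open condition in any family containing $g$, which proves the claim.

The spanning statement now follows from Lemma \ref{l.T}(ii), applied to a field $h^l\p_x$, and from Remark \ref{r.span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.two}]
Convention \ref{c.D} holds in case (i) as well, since the coordinates are first integrals. Let $\id+\nu$ be a transvection along $L$. Given $z$, take a cylinder good at $z$ and a section $v$ of $L$ without zeros in $\Phi_\pi$. By Lemma \ref{l.cyl}, the additive group $\{a\in A:\id+a\nu\in\Lambda\}$ contains an ideal that does not vanish at $z$. As $z$ is arbitrary, this group is $A$. So $\id+\nu\in\Lambda$.

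Let $\pi$ and $\pi'$ be good at $z$. Each nonzero vector of $N(z)$ is the value of some $v\in N$ without zeros in $\Phi_\pi\cup\Phi_{\pi'}$. If $\psi(v)=0$, the pair $(v^{\pi'}-v^\pi,\psi)$ is realized. By Lemma \ref{l.good} the vectors $(v^{\pi'}-v^\pi)(z)$ span $T_0(z)$. Lemma \ref{l.fib}(ii) and Proposition \ref{p.high} finish the proof.
\end{proof}

The group in Theorem \ref{t.ce} is smaller than $\SAut(\A^3)$, so the following remains open.

\smallskip
{\bf Question.} {\em Can the assumption on the cylinder be dropped from Theorem \ref{t.two}{\rm (ii)}?}

\section{Applications}

We first show that Convention \ref{c.D} is mild. Cases (2) and (3) below contain the two alternatives allowed in \cite[Theorem 6.6]{KU}.

\begin{prop}\label{p.D}
Convention \ref{c.D} holds in each of the following cases.

{\rm (1)} $A$ is integral over $D_Z$.

{\rm (2)} $Z$ is a once-punctured curve.

{\rm (3)} $X$ is affine, and finitely many first integrals of nonzero fields in $\cN$ define a proper map $X\to\A^m$. This is so if $\cN$ contains a suitable pair in the sense of \cite[Definition 2.1]{KU}.

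{\rm (4)} $X$ is affine and has a nontrivial $\SL_2$-action whose root vector fields lie in $\cN$.

{\rm (5)} $\cN=\LND(X)$, and $X$ is a connected linear algebraic group without nontrivial characters.
\end{prop}

\begin{proof}
In case (1) $A$ is a finite $D_Z$-module. By Corollary \ref{c.ad}(iii), for each $z$ the conductor $\{a\in A:aA\subset D_Z\}$ contains a function that does not vanish at $z$. So the conductor is $A$.

Cases (2) and (3) reduce to (1). In (2) $D_Z\neq\bk$, and every nonconstant function on $Z$ is a finite morphism. In (3) $\bk[X]$ is finite over $D$.

In case (4) $\bk[X]$ is a sum of finite-dimensional simple $\SL_2$-modules. Each of them is spanned by the translates of a highest weight vector, which is a first integral of a root field. So $D=\bk[X]$. In case (5) the group is either unipotent, and then $X\simeq\A^n$, or it has a nontrivial semisimple subgroup, and then (4) applies.
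\end{proof}

\begin{cor}
Let $X$ be as in Proposition \ref{p.D}{\rm (3)}, {\rm (4)} or {\rm (5)}, and let $Z\simeq\A^d$ with $d\leq n-3$. Then every $\theta\in\Aut_k$ with Jacobian $1$ is induced by $G(Z,W)$.
\end{cor}

\begin{proof}
By the Quillen--Suslin theorem $N$ is free. A matrix $\lambda\in\SL_r(A)$ is joined to the constant matrix $\lambda(0)\in\EE_r(\bk)$ by the path $\lambda(tx)$, $x\in\A^d$. So $\lambda\in\SL^0(N)$, and Theorem \ref{t.main} applies.
\end{proof}

\begin{cor}\label{c.K}
Let Convention \ref{c.D} hold, let $TX_\reg$ be stably trivial, and let $N$ be free of rank $r\geq\max(3,\dim Z+2)$. Then $\theta\in\Aut_k$ is induced by $G$ if and only if it has Jacobian $1$ and its linear part $\lambda$ lies in $\EE_r(A)$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{t.main}. Conversely, let $g\in G$ induce $\theta$. There is a volume form on $X_\reg$ and $g$ preserves it, so the Jacobian is 1.

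Join $\id$ to $g$ by a line $g_t$ in a family, and fix a trivialization of $TX_\reg\oplus\cO^m$. Along $Z$ the maps $\dd g_t\oplus\id$ define a matrix in $\GL_{n+m}(A[t])$ equal to $\id$ at $t=0$. By Theorem \ref{t.vo} it is a product of elementary matrices. At $t=1$ it is the identity on $TZ\oplus A^m$ and induces $\lambda$ on the quotient. So $\lambda$ has trivial class in $K_1(A)$. For $r\geq\max(3,\dim A+2)$ the kernel of $\GL_r(A)\to K_1(A)$ is $\EE_r(A)$ \cite{Va}.
\end{proof}

Thus, for curves in $\A^n$ or in groups without characters, the sufficient condition $\lambda\in\EE_{n-1}(A)$ of \cite[Theorem 6.6(i)]{KU} is also necessary. The last example shows that Jacobian 1 alone is not enough in general.

\begin{exa}
Let $Z=\SL_2(\C)\subset\C^4\subset\C^n$ with $n\geq5$. Both $TZ$ and $N$ are trivial. Let $\lambda$ be the tautological map $Z\to\SL_2(\C)\subset\SL_{n-3}(\C)$. If an automorphism $g$ of $\C^n$ fixed $Z$ pointwise and induced $\lambda$, then $\dd g|_Z$ would represent a generator of $\pi_3(\GL_n(\C))$. This is impossible, because $\dd g$ is defined on the contractible space $\C^n$.
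\end{exa}

\end{document}
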